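\documentclass[11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc,small,compact]{titlesec}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rme{\mathrm{e}}
\newcommand\rmi{\mathrm{i}}
\newcommand\VE[1]{\ensuremath{\mathrm{VE}_{#1}}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{\textsc{Integrable homogeneous potentials of degree $2$.\\
An elementary proof by residues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duval and Maciejewski proved that an integrable homogeneous potential of
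degree two with a non-resonant Darboux point is a harmonic oscillator. Their
proof uses the differential Galois groups of the variational equations of all
orders. We give a short proof from first principles. Integrability forces the
residues of the first anharmonic term of the potential, taken at the singular
times of a straight-line solution, to be in involution
(Proposition~\ref{pro:res}). Without resonances this is impossible unless that
term vanishes. We also derive their companion result for degree $-2$ from one
change of variables.
\end{abstract}

\noindent\textbf{key words}: Hamiltonian systems; integrability; homogeneous
potentials; monodromy.

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem
of~\cite{DM13}. That theorem concerns Hamiltonians
\begin{equation*}
  H=\frac12\sum_{j=1}^n p_j^2+V(q),\qquad q=(q_1,\ldots,q_n),
\end{equation*}
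where $V$ is meromorphic on a connected open cone of $\C^n$ and homogeneous of
degree $k\in\Z\setminus\{0\}$. A \emph{proper Darboux point} is a vector
$d\neq0$ at which $V$ is holomorphic and $V'(d)=\gamma d$ with $\gamma\neq0$.
It yields the solutions $q=\varphi(t)d$, where
$\ddot\varphi=-\gamma\varphi^{k-1}$, and the phase curves
\begin{equation*}
  \Gamma_e=\Bigl\{(\varphi d,\psi d)\ \Big|\
  \tfrac12\psi^2+\tfrac{\gamma}{k}\varphi^k=e,\ \varphi\neq0\Bigr\}.
\end{equation*}
As in~\cite{DM13}, \emph{integrable in the Liouville sense} means that on a
connected neighbourhood of a curve $\Gamma_e$ of non-zero energy there are
meromorphic first integrals $F_1,\ldots,F_n$, pairwise in involution, with
$\rmd F_1\wedge\cdots\wedge\rmd F_n\not\equiv0$. This includes the case of
integrals meromorphic on the whole phase space. The integrals may have poles,
be indeterminate, or become dependent along $\Gamma_e$.

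For $k=\pm2$ the first variational equations along $\Gamma_e$ place no
restriction on $V$, see~\cite{DM09}. By passing to the variational equations
\VE{p} of every order $p$, Duval and Maciejewski obtained the following
result \cite[Theorem~1.2]{DM13}.

\begin{theorem}\label{thm:main}
Suppose that $V$ is homogeneous of degree $k=2$ and that
\begin{enumerate}
\item $V$ has a proper Darboux point $d$, with $V'(d)=\gamma d$;
\item $\gamma^{-1}V''(d)$ is diagonalisable, with eigenvalues
  $\omega_1^2,\ldots,\omega_n^2$, where $\omega_1,\ldots,\omega_n$ are
  linearly independent over $\Z$;
\item $V$ is integrable in the Liouville sense.
\end{enumerate}
Then $V(q)=\frac12q^TV''(d)q$.
\end{theorem}

They also showed that degree $-2$ behaves in the opposite way
\cite[Theorem~1.3]{DM13}.

\begin{theorem}\label{thm:minus}
If $V$ is homogeneous of degree $k=-2$ and $d$ is a proper Darboux point, then
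the differential Galois group of \VE{p} along $\Gamma_e$ is Abelian for every
$p\geq1$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{DM13}, the only one we know,
rests on the Morales--Ramis--Sim\'o theorem~\cite{MRS}. It continues with a
Picard--Vessiot analysis of iterated integrals, a recurrence for trigonometric
integrals, and an induction on $p$. The proof below uses none of these, and it
does not use Ziglin's lemma on leading terms either. It needs only variation
of constants, linear algebra over formal power series, and one residue.

The ingredients have a history. Contour integrals of a perturbation in complex
time were used against single-valued first integrals by Kozlov~\cite{Koz},
following Poincar\'e; see~\cite{Yag} for a recent version. The invariance of
first integrals under continuation along loops is the starting point of
Ziglin's theory~\cite{Zig}. Combot studied the non-linear continuation maps
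in~\cite{Com17}, and obtained second order obstructions for $k=-1$ from
residues in~\cite{Com11}. Lemma~\ref{lem:inv} is an elementary relative of the
Abelianity theorems of~\cite{MR,MRS}, and shares their underlying fact: a
Lagrangian subspace is its own symplectic orthogonal. Its proof uses the
classical formal generator of a map tangent to the identity, see
\cite[Theorem~3.17]{IY} and~\cite{Rib}. Finally, the integrand of
Lemma~\ref{lem:res}, and the idea of separating terms by their exponential
factors, come from~\cite{DM13}. What we add is the observation that the
Poisson brackets between residues at \emph{different} singular times already
decide the question.

Section~\ref{sec:inv} contains a general lemma on maps preserving functions in
involution. Theorem~\ref{thm:main} is proved in Section~\ref{sec:two}, with a
residue computed in the Appendix. Section~\ref{sec:minus}, which is
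independent of the others, proves Theorem~\ref{thm:minus}.

\section{Maps preserving functions in involution}\label{sec:inv}

We write $J$ for the standard symplectic matrix on $\C^{2n}$. Thus Hamilton's
equations are $\dot z=J\nabla H$ with $z=(q,p)$, and
$\{F,G\}=(\nabla F)^TJ\,\nabla G$.

\begin{lemma}\label{lem:inv}
Let $F_1,\ldots,F_n$ be germs of meromorphic functions at $0\in\C^{2n}$,
pairwise in involution, with $\rmd F_1\wedge\cdots\wedge\rmd F_n\not\equiv0$.
For $i=1,2$, let
\begin{equation*}
  B_i(\xi)=\xi+J\nabla h_i(\xi)+O(|\xi|^m)
\end{equation*}
be a germ of holomorphic map, where $h_i$ is a homogeneous polynomial of
degree $m\geq3$. If $F_j\circ B_i=F_j$ for all $i,j$, then $\{h_1,h_2\}=0$.
\end{lemma}

\begin{proof}
\textbf{First step.} Let $(B,h)$ be one of the pairs $(B_i,h_i)$. We construct
a formal vector field $Y=J\nabla h+O(|\xi|^m)$ which annihilates every $F_j$.

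The operator $\Delta u=u\circ B-u$ on $\C[[\xi]]$ raises the order of a series
by at least one. Hence the Taylor coefficients of the formal map
\begin{equation*}
  B^s(\xi):=\sum_{r\geq0}\binom{s}{r}\Delta^r\xi
\end{equation*}
are polynomials in $s$. For $s\in\N$ this map is $(1+\Delta)^s\xi$, the $s$-th
iterate of $B$. Put
\begin{equation*}
  Y:=\frac{\partial B^s}{\partial s}\Big|_{s=0}
  =\Delta\xi-\tfrac12\Delta^2\xi+\cdots=J\nabla h+O(|\xi|^m).
\end{equation*}
Write $F_j=f/g$ with $f,g$ holomorphic. The identity
$(f\circ B^s)\,g=f\,(g\circ B^s)$ holds for all $s\in\N$. Its coefficients are
polynomials in $s$, so it holds identically in $s$. Differentiating at $s=0$
gives $(\nabla f\cdot Y)\,g=f\,(\nabla g\cdot Y)$, that is,
$\nabla F_j\cdot Y=0$.

\textbf{Second step.} Over the field of fractions of $\C[[\xi]]$, the $n$
independent equations $\nabla F_j\cdot Y=0$ define a space of dimension $n$.
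By involutivity it contains the $n$ independent vectors $J\nabla F_j$, which
therefore span it. The form $Y^TJY'$ vanishes on this space, because
$(J\nabla F_i)^TJ(J\nabla F_j)=\{F_i,F_j\}=0$. So the fields $Y_1,Y_2$
obtained from $B_1,B_2$ satisfy $Y_1^TJY_2=0$. The term of degree $2m-2$ in
this identity is $\{h_1,h_2\}=0$.
\end{proof}

\section{Potentials of degree $k=2$ and proof of Theorem~\ref{thm:main}}
\label{sec:two}

\subsection{Expansion of $V$ along the Darboux point}

After rescaling $t$ and $p$ we may take $\gamma=1$. Euler's identity then
gives $V''(d)d=d$. By assumption~2 the symmetric matrix $V''(d)$ has distinct
eigenvalues, so its eigenvectors are pairwise orthogonal. Since they form a
basis, none of them is isotropic. Multiplying $d$ by a non-zero constant
changes neither $\gamma$ nor $V''(d)$. Hence, in suitable complex orthonormal
coordinates,
\begin{equation*}
  d=(0,\ldots,0,1),\qquad V''(d)=\diag(\omega_1^2,\ldots,\omega_n^2),\qquad
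  \omega_n=1 .
\end{equation*}
The dilations $z\mapsto\lambda z$ commute with the flow and permute the curves
$\Gamma_e$, $e\neq0$, transitively. So we may also take $e=1/2$, and our
particular solution is
\begin{equation*}
  z_0(t)=(d\sin t,\ d\cos t),\qquad t\in\C\setminus\pi\Z .
\end{equation*}
These changes multiply the Poisson bracket by a non-zero constant, and so
preserve integrability.

Put $x=(q_1,\ldots,q_{n-1})$ and $v(x)=V(x,1)$, so that $V=q_n^2v(x/q_n)$. The
Taylor series of $v$ at $0$ begins with
$\frac12+\frac12\sum_{j<n}\omega_j^2x_j^2$. If it has no further terms, the
theorem follows by analytic continuation. Assume, for a contradiction, that
its next non-zero homogeneous term is $P(x)$, of degree $m\geq3$. Then
\begin{equation}\label{eq:split}
  H=H_0+W,\qquad H_0=\frac12\sum_{j=1}^n(p_j^2+\omega_j^2q_j^2),\qquad
  W=\frac{P(x)}{q_n^{m-2}}+O(|x|^{m+1}),
\end{equation}
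locally uniformly in $q_n\neq0$.

\subsection{Loops in complex time}

Let $S(t)$ be the fundamental matrix of the oscillator $H_0$ with
$S(\pi/2)=\mathrm{Id}$. It is symplectic and entire in $t$. For
$\xi\in\C^{2n}$, let $x(t,\xi)$ denote the $x$-component of $S(t)\xi$. The
residues
\begin{equation*}
  R_l(\xi):=\Res_{t=l\pi}\frac{P(x(t,\xi))}{\sin^{m-2}t},\qquad l\in\Z,
\end{equation*}
are homogeneous polynomials of degree $m$ in $\xi$.

\begin{proposition}\label{pro:res}
If the Hamiltonian~\eqref{eq:split} is integrable in the Liouville sense, then
$\{R_l,R_{l'}\}=0$ for all $l,l'\in\Z$.
\end{proposition}

\begin{proof}
Substitute $z=z_0(t)+S(t)\eta$. Since $z_0$ is also a solution for $H_0$, and
$S(t)$ is symplectic, Hamilton's equations become
\begin{equation}\label{eq:eta}
  \dot\eta=J\nabla_\eta\bigl[W(z_0(t)+S(t)\eta)\bigr]
  =J\nabla_\eta\frac{P(x(t,\eta))}{\sin^{m-2}t}+O(|\eta|^m).
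\end{equation}
Take a loop in $\C\setminus\pi\Z$, based at $\pi/2$, which winds once around
$l\pi$ and around no other point of $\pi\Z$. For small $\xi$, the solution
with $\eta(\pi/2)=\xi$ can be continued along this loop, and its final value
$B_l(\xi)$ is holomorphic in $\xi$. By~\eqref{eq:eta} we have
$\eta(t)=\xi+O(|\xi|^{m-1})$ uniformly on the loop. Replacing $\eta$ by $\xi$
on the right of~\eqref{eq:eta} therefore makes an error $O(|\xi|^{2m-3})$, and
$2m-3\geq m$. Integration along the loop gives
\begin{equation*}
  B_l(\xi)=\xi+2\pi\rmi\,J\nabla R_l(\xi)+O(|\xi|^m).
\end{equation*}
In the coordinates $\xi=z-z_0(\pi/2)$, the map $B_l$ is a composition of
finitely many local flow maps of $H$ near $\Gamma_{1/2}$. Hence it preserves
the germs of $F_1,\ldots,F_n$ at $\xi=0$. Now apply Lemma~\ref{lem:inv} to
$B_l$ and $B_{l'}$.
\end{proof}

\subsection{End of the proof}

Put $\omega=(\omega_1,\ldots,\omega_{n-1})$. By assumption~2 and $\omega_n=1$,
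\begin{equation}\label{eq:nonres}
  \mu\cdot\omega\notin\Z\quad\text{for all }\mu\in\Z^{n-1}\setminus\{0\}.
\end{equation}
In particular $\omega_j\neq0$, and we can write
\begin{equation*}
  x_j(t,\xi)=a_j\rme^{\rmi\omega_jt}+b_j\rme^{-\rmi\omega_jt},\qquad 1\leq j<n.
\end{equation*}
Here the $a_j,b_j$ are independent linear forms in $\xi$. They satisfy
$\{a_j,b_j\}=\rmi/(2\omega_j)$, and all other pairs are in involution. Expand
\begin{equation*}
  P(x(t,\xi))=\sum_{\mu\in\Z^{n-1}}Q_\mu\,\rme^{\rmi(\mu\cdot\omega)t},
\end{equation*}
where $Q_\mu$ collects the monomials $a^\alpha b^\beta$ with
$\alpha-\beta=\mu$. The sum is finite. With
$\rho(\nu):=\Res_{t=0}\rme^{\rmi\nu t}/\sin^{m-2}t$, we get
\begin{equation*}
  R_{2l}=\sum_\mu\bigl(\rme^{2\pi\rmi\,\mu\cdot\omega}\bigr)^l\,
  \rho(\mu\cdot\omega)\,Q_\mu,\qquad l\in\Z.
\end{equation*}
By~\eqref{eq:nonres} the numbers $\rme^{2\pi\rmi\,\mu\cdot\omega}$ are
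distinct. Inverting a Vandermonde matrix, we see that each
$\rho(\mu\cdot\omega)Q_\mu$ is a linear combination of the $R_{2l}$. For
$\mu\neq0$ we have $\rho(\mu\cdot\omega)\neq0$, by~\eqref{eq:nonres} and
Lemma~\ref{lem:res}. So Proposition~\ref{pro:res} shows that the $Q_\mu$ with
$\mu\neq0$ are pairwise in involution.

Choose a monomial $cx^\alpha$ of $P$ with $c\neq0$. Since $|\alpha|=m$, the
only monomial of degree $m$ in $(a,b)$ which can occur in $Q_\alpha$ is
$a^\alpha$, and the only one in $Q_{-\alpha}$ is $b^\alpha$. Thus
$Q_\alpha=ca^\alpha$ and $Q_{-\alpha}=cb^\alpha$. But
\begin{equation*}
  \{a^\alpha,b^\alpha\}=\sum_{j:\,\alpha_j>0}
  \frac{\rmi\,\alpha_j^2}{2\omega_j}\,\frac{a^\alpha b^\alpha}{a_jb_j}
\end{equation*}
is a non-empty sum of distinct monomials with non-zero coefficients. This
contradiction proves Theorem~\ref{thm:main}.\qed

\begin{remark}
Once $H$ has the form~\eqref{eq:split}, Proposition~\ref{pro:res} needs no
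hypothesis on the $\omega_j$, so it also applies to resonant cases. For
example, let $n=2$, $P=x^3$ and $\omega_1\neq0$. Then $R_0=x(0,\xi)^3$ and
$R_1=-x(\pi,\xi)^3$, while
$\{x(0,\xi),x(\pi,\xi)\}=\sin(\pi\omega_1)/\omega_1$. So integrability forces
$\omega_1\in\Z$. The condition obtained from \VE{2} in
\cite[Lemma~4.2]{DM13} is $\omega_1\in\Q$.
\end{remark}

\section{Potentials of degree $k=-2$ and proof of Theorem~\ref{thm:minus}}
\label{sec:minus}

Here $\ddot\varphi=-\gamma\varphi^{-3}$, and the ground field is
$K=\C(\varphi,\dot\varphi)$. We regard all functions as meromorphic on a small
disc of the $t$-plane. The system \VE{p} consists of the equations for
$q^{(1)},\ldots,q^{(p)}$ obtained by inserting
$q=\varphi d+\sum_{j\geq1}\varepsilon^jq^{(j)}/j!$ into $\ddot q=-V'(q)$. Its
Picard--Vessiot extension is the differential field generated over $K$ by the
components of its solutions.

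We use the classical Ermakov, or lens, transformation
\begin{equation*}
  q=\varphi(t)\,u(\tau),\qquad \dot\tau=\varphi^{-2}.
\end{equation*}
It gives $\ddot q=\varphi^{-3}(u_{\tau\tau}-\gamma u)$ and
$V'(q)=\varphi^{-3}V'(u)$. The equations of motion become
\begin{equation*}
  u_{\tau\tau}=\gamma u-V'(u),
\end{equation*}
an autonomous system in which the particular solution is the equilibrium
$u=d$. Consequently $q^{(j)}=\varphi u^{(j)}$, where
\begin{equation*}
  u^{(j)}_{\tau\tau}=\bigl(\gamma\,\mathrm{Id}-V''(d)\bigr)u^{(j)}
  +f_j\bigl(u^{(1)},\ldots,u^{(j-1)}\bigr)
\end{equation*}
and $f_j$ is a polynomial map with constant coefficients. Let
$\kappa_1^2,\ldots,\kappa_n^2$ be the eigenvalues of
$\gamma\,\mathrm{Id}-V''(d)$, which need not be diagonalisable. By induction
on $j$, the components of every solution $u^{(j)}$ lie in
$\C[\tau,\rme^{\pm\kappa_1\tau},\ldots,\rme^{\pm\kappa_n\tau}]$. Hence the
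Picard--Vessiot extension of \VE{p} is contained in
\begin{equation*}
  L=K\bigl(\tau,\rme^{\kappa_1\tau},\ldots,\rme^{\kappa_n\tau}\bigr).
\end{equation*}
This field has no new constants, and it is generated by a primitive and by
exponentials of primitives of elements of $K$. So $L/K$ is a Picard--Vessiot
extension. Its automorphisms add a constant to $\tau$ and multiply each
exponential by a constant, so they commute. The Galois group of \VE{p} is a
quotient of that of $L/K$, and is therefore Abelian.\qed

\appendix
\section{A trigonometric residue}

\begin{lemma}\label{lem:res}
For every integer $s\geq1$ and every $\nu\in\C$,
\begin{equation*}
  \Res_{t=0}\frac{\rme^{\rmi\nu t}}{\sin^st}
  =(2\rmi)^{s-1}\binom{\frac{\nu+s}{2}-1}{s-1}.
\end{equation*}
In particular, this residue is non-zero when $\nu\notin\Z$.
\end{lemma}

\begin{proof}
In the local coordinate $w=\rme^{2\rmi t}$, the form
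$\rme^{\rmi\nu t}\,\rmd t/\sin^st$ equals
$(2\rmi)^{s-1}w^{(\nu+s)/2-1}(w-1)^{-s}\,\rmd w$. The binomial series at $w=1$
gives the formula. The polynomial $\binom{y}{s-1}$ vanishes only at integer
values of $y$.
\end{proof}

\end{document}
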